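# A short proof of the geometric classification of support τ-tilting modules over a string algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baur and Coelho Simões modelled string algebras and their modules by labelled tilings of surfaces, and classified support τ-tilting modules by collections of arcs with good crossings. We give a short, self-contained proof of these results. The main step computes $\operatorname{Hom}(M,\tau N)$ from a projective presentation of $N$. In the universal cover, the relevant linear map splits into one elementary block for each lift of the arc of $M$.

## Introduction

Butler and Ringel described the modules over a string algebra in terms of words in its quiver [BR]. For gentle and locally gentle algebras, these words can be drawn as curves on a dissected surface [BC21, OPS, PPP19]. Baur and Coelho Simões [BC24] extended the picture to all string algebras by recording the remaining relations as *labels*, and their model has since been used in [LX, XZ]. We reprove the three main theorems of [BC24].

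**Theorem A** (Theorem 3.1). *The string algebras are exactly the labelled tiling algebras.*

The modules and irreducible morphisms can then be read off from the surface.

**Theorem B** (Theorems 4.3 and 4.5). *Over a labelled tiling algebra, there are explicit bijections between:*

1. *equivalence classes of permissible arcs and strings;*
2. *homotopy classes of permissible closed curves and powers of bands;*
3. *pivot moves producing non-zero arcs and irreducible morphisms starting at string modules.*

The third theorem extends the classification for gentle algebras in [HZZ].

**Theorem C** (Theorem 5.8). *The basic support τ-tilting modules over a labelled tiling algebra correspond bijectively to the maximal collections of generalised permissible arcs all of whose crossings are good.*

The main simplification concerns Theorem C. Its proof in [BC24] first translates Crawley-Boevey's basis of morphisms [CB] into crossings of a second family of arcs. It then compares morphisms $M\to\tau N$ with crossings through a nested case analysis of hooks and cohooks. We use neither step, and we never compute $\tau N$.

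Instead, a lift of the arc of $N$ displays a minimal projective presentation of $N$. Applying $\operatorname{Hom}(-,M)$ gives a direct sum of incidence matrices of paths, one for each lift of the arc of $M$, and their cokernels detect crossings. A label can only delete an end term of the presentation, and this accounts for the good crossings. Theorems A and B already have fairly short proofs in [BC24]. We derive them directly from the same set-up, so that no result of that paper is assumed.

Several ingredients come from earlier work. Completing a string at both ends and looking for "kisses" goes back to [McC, BDMTY, PPP18]. Lemma 5.2 is a version of the correspondence between kisses and crossings in [PPP19], where surfaces are also built from quadrilaterals. Projective presentations were used to study τ-rigidity over string algebras in [EJR], and lifts of curves were used for gentle Jacobian algebras in [GLS]. Our contribution is the block decomposition in Proposition 5.7, which treats all crossings and labels at once.

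## 1. Background on strings and τ-tilting

Let $\mathbf k$ be an algebraically closed field and $Q$ a finite connected quiver. Let $A=\mathbf kQ/I$ be *monomial*, so $I$ is an admissible ideal generated by paths. We compose paths from left to right and use finite dimensional right modules. The algebra $A$ is a *string algebra* if:

- **(S1)** at most two arrows start, and at most two end, at each vertex;
- **(S2)** each arrow $a$ has at most one successor $b$ with $ab\notin I$, and at most one predecessor $c$ with $ca\notin I$.

A possibly infinite dimensional algebra $\mathbf kQ/J$ is *locally gentle* if $J$ is generated by paths of length two, (S1) and (S2) hold, and (S2) also holds with $\in$ in place of $\notin$.

A *string* is a reduced walk in the arrows (*direct letters*) and their inverses, such that neither it nor its inverse contains a path in $I$. We include a zero string, and two mutually inverse trivial strings at each vertex. A string $w$ defines a *string module* $M(w)$, with one basis vector for each visit to a vertex and with the arrows acting along $w$. A *band* is a non-trivial closed string which is not a proper power and all of whose powers are strings. Bands are taken up to rotation.

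For $w\ne0$, define a string $f(w)$ as follows.

- If $wa^{-1}$ is a string for some arrow $a$, then $f(w)=wa^{-1}p$, where $p$ is the longest path for which this is a string.
- Otherwise, delete the last direct letter of $w$ and everything after it. If $w$ has no direct letter, put $f(w)=0$.

Here distinct arrows ending at a vertex are attached to distinct trivial strings at that vertex.

**Theorem 1.1** [BR]. *Let $A$ be a string algebra.*

1. *Every indecomposable module is a string module or a band module. Band modules are fixed by $\tau$, and $M(v)\cong M(w)$ if and only if $v=w^{\pm1}$.*
2. *The minimal left almost split morphism starting at $M(w)$ has target $M(f(w))\oplus M(f(w^{-1}))$.*

A *τ-rigid pair* $(P,M)$ consists of a projective $P$ and a module $M$ with $\operatorname{Hom}(M,\tau M)=0=\operatorname{Hom}(P,M)$. If the pair has $|Q_0|$ non-isomorphic indecomposable summands, then $M$ is *support τ-tilting*.

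**Theorem 1.2** [AIR, Propositions 2.3 and 2.4, Corollary 2.13].

1. *If $P_1\xrightarrow{d}P_0\to N\to0$ is a minimal projective presentation, then the cokernel of $\operatorname{Hom}(d,M)$ is dual to $\operatorname{Hom}(M,\tau N)$.*
2. *A basic τ-rigid pair has at most $|Q_0|$ summands. The map $(P,M)\mapsto M$ is a bijection from maximal basic τ-rigid pairs to basic support τ-tilting modules.*

## 2. Labelled tilings

### 2.1. Tiles and labels

Let $\mathsf S$ be a compact connected oriented surface with finite disjoint sets $\mathsf M$ of *black* and $\mathsf R$ of *red* marked points. Every boundary component contains a marked point, and interior marked points are called *punctures*. An *arc* is a curve joining marked points and otherwise avoiding them, taken up to homotopy.

**Definition 2.1.** A *dissection* $\mathsf P$ is a finite non-crossing set of arcs whose set of endpoints is $\mathsf M$, and which cuts $\mathsf S$ into polygons, called *tiles*. Each tile contains one red point and is of one of two types:

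- **(i)** it has exactly two boundary segments, and they meet at the red point;
- **(ii)** it has no boundary segment, and the red point is a puncture.

Going clockwise round a black point lists the ends of arcs of $\mathsf P$ there. This *complete fan* is finite at a boundary point and periodic at a puncture. Two consecutive ends form an *angle*. A *label* is a run of at least two consecutive angles in a complete fan.

**Definition 2.2.** Let $\mathsf L$ be a finite set of labels, with at least one at each black puncture. Let $Q$ have the arcs of $\mathsf P$ as vertices and the angles, directed clockwise, as arrows. The *labelled tiling algebra* is the quotient of $\mathbf kQ$ by:

1. the paths $ab$ for which $a$ and $b$ lie at different ends of the arc between them;
2. the paths given by the labels in $\mathsf L$.

A non-zero path runs along a complete fan and contains no label, so this algebra is finite dimensional.

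### 2.2. The universal cover

Joining each red point to the black vertices of its tile triangulates $\mathsf S$. Gluing ideal triangles in this pattern, without shearing, makes $\mathsf S\setminus(\mathsf M\cup\mathsf R)$ a complete hyperbolic surface with geodesic boundary. We draw its universal cover as a convex subset of the Klein disc and represent arcs by geodesics. Marked points then lift to points of the circle, and arcs lift to chords.

Two chords cross exactly when their endpoints are distinct and alternate round the circle. No homotopy removes such a crossing, so geodesics cross minimally. No non-trivial deck transformation preserves a lift of an arc. We can therefore count crossings by fixing a lift of one arc and counting the lifts of the other which cross it.

An *edge* is a lift of an arc of $\mathsf P$. Lifted tiles, angles and labels keep their names. The tiles of the cover are convex, and since every edge separates the cover, they are glued in the pattern of a tree.

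A *corner* is a lift of a black point, or of the red point of a triangular tile of type (i). An *$\mathsf M$-arc* is an arc whose lifts join corners. The corners of a tile divide its boundary into *sides*, each of which is an edge or a *boundary side*. Every tile of the cover has at least three corners, because tiles of type (ii) unwind to infinite polygons.

**Definition 2.3.** Suppose that we enter a tile through a side with endpoints $\ell$ on our left and $r$ on our right. To *turn right* is to leave through the other side at $r$. To *turn left* is to leave through the other side at $\ell$. A *gallery* is a finite or infinite sequence of sides, crossed in order, with a turn between consecutive sides. Boundary sides may occur only at its ends.

Reversing a gallery exchanges left and right turns. Galleries, like chords, follow paths without backtracking in the tree of tiles. In particular, a finite gallery of edges $x_0,\dots,x_n$ has the following property.

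> **(∗)** Choose a corner of the tile before $x_0$ which is not on $x_0$, and a corner of the tile after $x_n$ which is not on $x_n$. The chord joining them crosses exactly the edges $x_0,\dots,x_n$.

## 3. The surface of a string algebra

**Theorem 3.1.** *For a monomial algebra $A=\mathbf kQ/I$, the following are equivalent.*

1. *$A$ is a string algebra.*
2. *$I$ contains an ideal $J$ such that $\mathbf kQ/J$ is locally gentle.*
3. *$A$ is a labelled tiling algebra.*

*Proof.* (3)⇒(2): Let $J$ be generated by the relations of type (1). Each of the two ends of an arc has at most one incoming and one outgoing angle, so $\mathbf kQ/J$ is locally gentle.

(2)⇒(1): Conditions (S1) and (S2) are preserved when the ideal is enlarged.

(1)⇒(3): For each vertex $x$, take an oriented quadrilateral whose vertices are alternately black and red, and call its black diagonal $x$. Going clockwise round either end of $x$, we meet an *incoming* side, then $x$, then an *outgoing* side.

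Allot the arrows ending at $x$ to distinct incoming sides, and those starting at $x$ to distinct outgoing sides. Do this so that $a$ and $b$ lie at the same end of $x$ whenever $ab\notin I$. This is possible by (S1), since by (S2) these pairs $(a,b)$ form a partial matching.

For each arrow, glue its two allotted sides, matching colours. In the anticlockwise direction, outgoing sides run from black to red and incoming sides from red to black. The result is therefore an oriented surface. The triangles round a red vertex form a chain or a cycle, that is, a tile of type (i) or (ii). Hence the diagonals form a dissection with quiver $Q$.

The relations of type (1) lie in $I$ by the choice of allotment. Every other minimal path in $I$ runs along a complete fan, and we take these paths as labels. As $A$ is finite dimensional, there are finitely many of them, with at least one at each black puncture. ∎

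## 4. Modules and irreducible morphisms

From now on, $A$ is a labelled tiling algebra.

### 4.1. Arcs and closed curves

**Definition 4.1.** A gallery is *permissible* if it consists of edges and does not run through a label in either direction. An oriented arc or closed curve which crosses $\mathsf P$ is *permissible* if, in minimal position, the edges crossed by a lift form a permissible gallery. Two permissible arcs are *equivalent* if they have lifts with the same gallery. The arcs which do not cross $\mathsf P$ form one further class, the *zero arcs*.

Thus, as in [BC24], consecutive crossings with $\mathsf P$ cut angles and no label is cut. For a closed curve this applies to all of its powers.

A right turn between edges goes clockwise round a corner, so it reads an arrow. A left turn reads an inverse arrow.

**Lemma 4.2.** *Reading turns is a bijection from finite permissible galleries, up to deck transformations, to non-zero strings.*

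*Proof.* A walk in $Q$ lifts uniquely to a sequence of edges once its first edge is chosen. Each of the two tiles next to an edge contains at most one incoming and one outgoing angle at that edge, and these lie at different ends of it. Hence two consecutive letters cut angles in the same tile exactly when they are mutually inverse, or form a relation of type (1) or its inverse.

The lift is therefore a gallery exactly when the walk is reduced and avoids relations of type (1). It is permissible exactly when the walk also avoids labels. The two directions of crossing a single edge give the two trivial strings. ∎

In these terms, $M(w)$ has a basis indexed by the edges of the gallery of $w$. A path acts by following its lift if that lift stays in the gallery, and acts as zero otherwise.

**Theorem 4.3.** *Reading turns gives bijections between:*

1. *equivalence classes of permissible arcs and strings;*
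2. *homotopy classes of permissible closed curves and powers of bands.*

*Every permissible closed curve crosses $\mathsf P$ at least twice.*

*Proof.* (1) By (∗), every finite permissible gallery comes from an arc. Apply Lemma 4.2, and match the zero arcs with the zero string.

(2) A permissible closed curve has a periodic gallery. By Lemma 4.2, one circuit reads a closed word all of whose powers are strings, that is, a power of a band. This word depends only on the homotopy class, since the gallery is the axis of the corresponding deck transformation in the tree of tiles.

Conversely, a power of a band is read by the closed curve which cuts its angles in order. This curve is unique up to homotopy because the tiles of the cover are convex. Finally, a band contains both direct and inverse letters, since $A$ is finite dimensional. ∎

### 4.2. Pivot moves

Let $w\neq0$ have gallery $x_0,\dots,x_n$. At each end, continue outwards by one right turn. The side reached is a *terminal side* of $w$, and it has one endpoint which is not on the preceding edge. The chord joining these two endpoints gives the *clockwise-most $\mathsf M$-arc* of $w$. Using left turns instead gives the *anticlockwise-most $\mathsf M$-arc*. By (∗), both arcs have string $w$.

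**Definition 4.4.** Let the anticlockwise-most arc of $w$ end at $s$. Let $z_0$ be the side reached by turning left after $x_n$, and let $z_0,z_1,\dots$ be the sides at $s$ in clockwise order. Let $z_k$ be the first side at which the gallery
$$x_0,\dots,x_n,z_0,z_1,\dots$$
ceases to be permissible. It exists because $s$ lies on the boundary or carries a label. The *pivot move* at $s$ slides the endpoint $s$ along $z_k$ to the other end of $z_k$.

This combines the three cases of [BC24, Definition 4.15]: $z_k$ completes a label with $k=0$, completes a label with $k>0$, or is a boundary side.

**Theorem 4.5.** *The pivot move at $s$ produces an arc with string $f(w)$. Hence the pivot moves at the two ends which produce non-zero arcs correspond bijectively to the irreducible morphisms starting at $M(w)$, counted as arrows of the Auslander–Reiten quiver.*

*Proof.* **Case 1:** $k>0$. By (∗), the new arc has gallery $x_0,\dots,x_n,z_0,\dots,z_{k-1}$. This adds one left turn and then as many right turns as possible, so it reads $f(w)$.

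**Case 2:** $k=0$. No $wa^{-1}$ is a string, and the new endpoint is the left endpoint $\ell$ of $x_n$. The edges of the gallery containing $\ell$ are $x_j,\dots,x_n$, where $j$ is least such that all turns after $x_j$ are left turns. If $j>0$, the new arc has gallery $x_0,\dots,x_{j-1}$ by (∗). If $j=0$, it is a zero arc. In both situations it reads $f(w)$.

The last assertion now follows from Theorem 1.1(2). ∎

## 5. Support τ-tilting modules

For a string module $M$, write $\gamma_M$ for its clockwise-most $\mathsf M$-arc. Throughout this section, $\beta$ and $\gamma$ are lifts of such arcs.

### 5.1. Crossings

**Definition 5.1.** The *completed gallery* $G(\gamma)$ is obtained by extending the gallery of $\gamma$ at both ends. Turn right onto the terminal side, and then keep turning left, ignoring labels, either forever or until a boundary side is reached. The two added parts, starting with the terminal sides, are the *tails*.

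The following property is immediate.

> **(T)** Moving outwards, the step onto a tail is a right turn, and every step within a tail is a left turn.

When we cross a side with right endpoint $r$ and left endpoint $\ell$, its *shadow* is the half-open anticlockwise interval $(r,\ell]$ of the circle, which lies ahead of us. Shadows are nested along a gallery. Since a tile has at least three corners, the shadow after a right turn is disjoint from the shadow after a left turn, and precedes it. The only corner in the outward shadow of a boundary side is $\ell$.

An endpoint of $\gamma$ is the left endpoint of every side in the corresponding tail. It therefore lies in the shadow of every side of $G(\gamma)$ crossed towards it.

Since the tiles form a tree, the sides common to $G(\beta)$ and $G(\gamma)$ form a run of consecutive sides, possibly empty.

**Lemma 5.2.** *The chords $\beta$ and $\gamma$ cross if and only if this common run is non-empty and one of the two galleries leaves it by a right turn at both ends, while the other leaves it by a left turn at both ends. Here turns are taken moving away from the run.*

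*Proof.* Suppose that the run is empty. A crossing would then lie inside a tile $\Delta$, and each completed gallery would pass through two adjacent sides of $\Delta$. The outward shadows of two adjacent sides form an interval. As the four sides are distinct, the endpoints of $\beta$ and those of $\gamma$ would lie in disjoint intervals, so they could not alternate.

Now let $e$ be a common side, and follow both galleries from $e$ in one direction. If they never part, they reach the same boundary side or eventually turn round the same corner forever. Then $\beta$ and $\gamma$ share an endpoint and do not cross.

If they do part, one turns right and the other left. The endpoint of the one turning right then comes first in the shadow of $e$. The two shadows of $e$ partition the circle, and each contains one endpoint of each chord. So the endpoints alternate exactly when the same chord comes first in both shadows. ∎

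We say that the crossing is *from $\beta$ to $\gamma$* if $G(\beta)$ is the gallery which turns right. Every crossing thus has exactly one direction.

An edge of $G(\gamma)$ is a *peak* if the gallery leaves it by a right turn in both directions, and a *valley* if it leaves by a left turn in both directions. Reading along $G(\gamma)$, left turns change to right turns at peaks, and right turns change to left turns at valleys. Hence peaks and valleys alternate. By (T), every peak is crossed by $\gamma$, and the valleys not crossed by $\gamma$ are exactly the terminal sides which are edges.

**Lemma 5.3.** *There is a crossing from $\beta$ to $\gamma$ if and only if $\beta$ crosses more valleys than peaks of $G(\gamma)$.*

*Proof.* The edges of $G(\gamma)$ crossed by $\beta$ form a finite run $O$. Valleys outnumber peaks in $O$ exactly when $O$ is non-empty and $G(\gamma)$ leaves it by a left turn at both ends.

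Suppose that this holds. By (T), a left turn of $G(\beta)$ from an edge crossed by $\beta$ leads to another edge crossed by $\beta$. So $G(\beta)$ cannot follow $G(\gamma)$ out of $O$, and must turn right at both ends. Lemma 5.2 gives a crossing from $\beta$ to $\gamma$.

Conversely, given such a crossing, $G(\beta)$ leaves the common run by right turns. By (T), the run avoids the tails of $G(\beta)$. It therefore equals $O$, and $G(\gamma)$ leaves it by left turns. ∎

**Definition 5.4.** A terminal side $y$ of $\gamma$ is *blocked* if it is an edge and the turn onto it completes a label. A crossing is *good* if it lifts to a crossing of chords $\beta$ and $\gamma$, in some order, such that $\beta$ crosses a blocked terminal side of $\gamma$.

In other words, the string of $\gamma$ ends in $a_1\cdots a_{r-1}$, the path $a_1\cdots a_r$ is a label, and $\beta$ crosses the edge where this label ends. These are the conditions of [BC24, Definition 5.9], read in the cover to specify which branches of the arcs are meant.

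**Lemma 5.5.** *If $\beta$ crosses a blocked terminal side $y$ of $\gamma$, then it crosses no other peak or valley of $G(\gamma)$, and there is a crossing from $\beta$ to $\gamma$.*

*Proof.* The label lies between $y$ and the adjacent peak, so the permissible chord $\beta$ does not cross that peak. There are no peaks or valleys beyond $y$. Now apply Lemma 5.3. ∎

### 5.2. The classification

Fix a string module $N$ and a lift $\gamma$ of $\gamma_N$. For an edge $x$, let $e_x\in A$ be the idempotent of the arc below it. For a peak $x$ and an adjacent valley $y$ of $G(\gamma)$, let $p_{xy}$ be the path read from $x$ to $y$. It is zero in $A$ exactly when $y$ is a blocked terminal side. Put
$$P_0=\bigoplus_{x\text{ peak}}e_xA,\qquad P_1=\bigoplus_{y\text{ unblocked valley}}e_yA .$$
Define $d\colon P_1\to P_0$ by $d(e_y)=p_{xy}-p_{x'y}$ if $y$ lies between peaks $x$ and $x'$, and by $d(e_y)=p_{xy}$ if $y$ is terminal.

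**Lemma 5.6.** *The map $d$ is a minimal projective presentation of $N$.*

*Proof.* A basis of $e_xA$ consists of $e_x$ and two *arms*, formed by the non-zero paths running clockwise round the two endpoints of $x$. Each arm follows $G(\gamma)$ away from $x$, towards the adjacent valley or a boundary side.

Let $\pi\colon P_0\to N$ be the surjection sending each generator to the basis vector of its peak. It sends the paths which stay in the gallery of $\gamma$ to basis vectors, and kills the others. Two paths give the same basis vector only if they are the paths $p_{xy},p_{x'y}$ to a non-terminal valley. Thus $\ker\pi$ is spanned by their differences and by the non-zero paths which leave the gallery.

A path of the latter kind either reaches an unblocked terminal side or passes beyond a non-terminal valley. In the first case it is a multiple of $d(e_y)$ by definition. In the second it is $p_{xy}q$ with $q$ non-trivial. Then $p_{x'y}q=0$, because $p_{x'y}$ arrives at the other end of $y$, so the path equals $\pm d(e_y)q$.

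Hence $\ker\pi=\bigoplus_y d(e_y)A$, the sum being direct because different valleys use different arms. Each summand is a non-zero quotient of $e_yA$ and lies in the radical of $P_0$. This proves minimality. ∎

For a string module $M$, let $\mathsf C(M,N)$ be the number of lifts $\beta$ of $\gamma_M$ with a crossing from $\beta$ to $\gamma$. Let $\mathsf X(M,N)$ be the number of these crossings which are good. We now recover the formula of [BC24, Proposition 5.10].

**Proposition 5.7.** *For string modules $M$ and $N$,*
$$\dim\operatorname{Hom}(M,\tau N)=\mathsf C(M,N)-\mathsf X(M,N).$$

*Proof.* By Theorem 1.2(1) and Lemma 5.6, the left side is the dimension of the cokernel of
$$\operatorname{Hom}(d,M)\colon\bigoplus_{x\text{ peak}}Me_x\longrightarrow\bigoplus_{y\text{ unblocked valley}}Me_y .$$
For any edge $x$, the space $Me_x$ has one basis vector $[\beta,x]$ for each lift $\beta$ of $\gamma_M$ crossing $x$. The path $p_{xy}$ sends $[\beta,x]$ to $[\beta,y]$ if $\beta$ crosses $y$, and to zero otherwise.

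The map is therefore a direct sum of blocks, one for each $\beta$. The block of $\beta$ sends each peak crossed by $\beta$ to a signed sum of the adjacent unblocked valleys crossed by $\beta$.

If $\beta$ crosses a blocked terminal side, then by Lemma 5.5 its block is $0\to0$. These lifts give exactly the good crossings from $\gamma_M$ to $\gamma_N$.

For any other $\beta$, the peaks and valleys it crosses form an alternating sequence. In the cokernel, each inner peak identifies its two neighbouring valleys up to sign. A peak at an end of the sequence kills its neighbour, and hence all the valleys. The cokernel therefore has dimension one if valleys outnumber peaks, and is zero otherwise. By Lemma 5.3, it has dimension one exactly when there is a crossing from $\beta$ to $\gamma$. Summing over $\beta$ gives the formula. ∎

A *generalised permissible arc* is an arc of $\mathsf P$ or an unoriented arc $\gamma_M$. Crossings with arcs of $\mathsf P$ are never good. A collection of generalised permissible arcs is *good* if all its crossings, including self-crossings, are good.

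**Theorem 5.8.** *The assignments $x\mapsto(e_xA,0)$ and $\gamma_M\mapsto(0,M)$ induce a bijection from maximal good collections to basic support τ-tilting modules.*

*Proof.* Every crossing of $\gamma_M$ and $\gamma_N$ has exactly one direction. By Proposition 5.7, all these crossings are good if and only if
$$\operatorname{Hom}(M,\tau N)=0=\operatorname{Hom}(N,\tau M).$$
This includes the case $M=N$. Moreover, $\operatorname{Hom}(e_xA,M)=Me_x$ vanishes exactly when $\gamma_M$ does not cross $x$, and the arcs of $\mathsf P$ do not cross one another.

By Theorem 1.1(1), every indecomposable τ-rigid module is a string module. Hence finite good collections correspond bijectively to basic τ-rigid pairs, with inclusions corresponding to direct summands. By Theorem 1.2(2), every good collection is finite, and the maximal ones correspond to basic support τ-tilting modules. ∎

**Example 5.9.** The algebra $\mathbf k[a]/(a^m)$, with $m\ge2$, comes from a disc with one arc, joining a black puncture $p$ to a black boundary point $q$, and with the label $a^m$ at $p$. Number the edges at a lift of $p$ clockwise as $x_i=pq_i$, for $i\in\mathbb Z$.

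For $1\le n\le m$, the module $N=M(a^{n-1})$ has gallery $x_1,\dots,x_n$, and $\gamma$ joins $q_0$ to $q_{n+1}$. The only peak is $x_1$ and the only valley is $x_{n+1}$. The lifts which cross this valley are the translates of $\gamma$ by $1,\dots,n$, and none crosses the peak. So $\mathsf C(N,N)=n$.

The valley is blocked exactly when $n=m$. Thus $\dim\operatorname{Hom}(N,\tau N)=n$ for $n<m$, while for the projective module all $m$ self-crossings are good.
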